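# Work distributions of quantum annealing toward the symmetric spin glass and the Nishimori line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ohzeki and Nishimori related an exponential average of the work in quantum annealing toward the symmetric ±J spin glass to an inverse average on the Nishimori line. We prove that, in the infinite-range model of $N$ spins with $k$-body interactions, $k\ge3$, the entire work distributions for these two targets coincide asymptotically. This holds in total variation, for any schedule and at any fixed temperature, up to a total annealing time $N^{k-2-\epsilon}$. It holds jointly for repeated runs and for the measured spin configurations, and in this form the exponent $k-2$ is optimal. On an arbitrary lattice with a loop, we also show that the original identity turns into a strict inequality on each side of the Nishimori line.

## 1. Introduction

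Many optimization problems ask for the ground state of a spin glass, and quantum annealing searches for it by switching off a transverse field [1]. Adiabatic switching can be very slow, which makes it natural to repeat a fast process instead. Each repetition yields a value $W$ of the work.

Ohzeki and Nishimori [2] combined the Jarzynski equality [3] with gauge symmetry [4] to obtain

$$
\big[\langle e^{-\beta W}\rangle\big]_{0}\,\Big[\frac1{\langle e^{-\beta W}\rangle}\Big]_{\beta_p}=1\qquad(\beta_p=\beta). \tag{1}
$$

The subscripts label the symmetric and the ferromagnetically biased distributions of the couplings. Later studies added further identities and fluctuation theorems [5–7]. These rely on exponential reweighting, and they leave open how the work actually observed in the two ensembles compares.

In the present paper we answer this question for the infinite-range $k$-body model. The two work distributions agree up to a total time $N^{k-2-\epsilon}$. In equilibrium such an agreement of ensembles, known as quiet planting [8], requires a high temperature. The dynamical agreement persists deep in the ferromagnetic phase.

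The biased model is a ±J version of the spiked tensor model. Zhou, Basso and Mei analyzed digitized annealing for that model, rigorously at depth one and heuristically at fixed depth [9]. Khoury determined the classical query complexity of recovering a cubic spike [10], by an argument that conditions on a classical record.

For general quantum dynamics the standard tool is the hybrid argument [11]. It treats the mean interaction, whose root-mean-square size is of order $N^{1-k/2}$, as a perturbation, and so stops at time $N^{k/2-1}$. We double this exponent and show that the new one cannot be improved. Quenched randomness thus removes a quadratic quantum speed-up. This effect is known for noise that is drawn afresh at each query [12], whereas our Hamiltonian is fixed and its evolution is unitary.

We borrow three ideas: purifying the couplings and following their Fourier degree [13], expanding the likelihood ratio to low degree [14], and Latała's moment inequality [15]. After defining the protocols, we first extend (1) to the whole phase diagram and then turn to the distributions.

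## 2. Quantum annealing and spin glasses

Let a bond $b$ be a set of sites, and write $\sigma_b=\prod_{i\in b}\sigma_i^z$. For a lattice with $N_B$ bonds, the target and annealing Hamiltonians are

$$
H_\tau=-J\sum_b\tau_b\sigma_b,\qquad H(t)=f(t)H_\tau-\Gamma(1-f(t))\sum_i\sigma_i^x, \tag{2}
$$

where $f$ goes from 0 to 1. The signs $\tau_b$ are independent with mean $\tanh\beta_pJ$, and $[\cdot]_{\beta_p}$ denotes their average. A run starts in equilibrium at inverse temperature $\beta>0$, and $W$ is the final measured energy minus the initial one. The Nishimori line is $\beta_p=\beta$.

Section 3.1 treats an arbitrary lattice. Elsewhere the bonds are all the $k$-element sets of sites, and $J^2=N/N_B$, which is of order $N^{1-k}$.

We allow protocols much more general than (2). The spins and a finite-dimensional environment start in a state independent of $\tau$. They evolve for a total time $T$ under

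$$
H(t)=f(t)H_\tau+\sum_\alpha P_\alpha\otimes A_\alpha(t),\qquad |f(t)|\le1,\quad\sum_\alpha\|A_\alpha(t)\|\le\Gamma N. \tag{3}
$$

The $P_\alpha$ are polynomially many products of Pauli matrices on the spins, and the Hermitian operators $A_\alpha$ act on the environment. The evolution may be interrupted by at most $M$ *interventions*, each of one of two kinds:

- an arbitrary unitary, independent of $\tau$, on the spins and the environment;
- an exact energy measurement, which adds the number of unsatisfied bonds to a counter modulo $N_B+1$.

The first kind covers state preparation, other measurements and feedback. One run of (2) needs $O(1)$ interventions, and so does a pulse $e^{-i\gamma H_\tau}$ of any strength. Repeated runs on one sample form a single protocol. We write $\rho(\tau)$ for the final state of the registers kept as output.

For $\xi\in\{\pm1\}^N$ put $\xi_b=\prod_{i\in b}\xi_i$ and $\tau_b^\xi=\tau_b\xi_b$. The gauge transformation $\prod_{i:\xi_i=-1}\sigma_i^x$ maps $H_\tau$ to $H_{\tau^\xi}$ [16]. Define

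$$
\rho_\xi=[\rho(\tau^\xi)]_{\beta_p},\qquad\rho_0=[\rho(\tau)]_0 .
$$

A protocol is *gauge symmetric* if $\rho(\tau^\xi)$ is obtained from $\rho(\tau)$ by a unitary that depends only on $\xi$. In that case $\|\rho_\xi-\rho_0\|_1$ does not depend on $\xi$. Repetitions of (2) are gauge symmetric, since the transformation flips the recorded spins and preserves the work.

Below, $\mathbb E_\xi$ is the uniform average over $\xi$. For a set $S$ of bonds, $\tau_S=\prod_{b\in S}\tau_b$ and $\xi_S=\prod_{b\in S}\xi_b$.

## 3. Analysis

### 3.1 Inverse statistics away from the Nishimori line

By the Jarzynski equality, $X=\langle e^{-\beta W}\rangle$ equals $Z_\beta/(2\cosh\beta\Gamma)^N$, where $Z_\beta$ is the partition function of $H_\tau$. Call a set of bonds a *loop* if it covers every site an even number of times. Then

$$
L_\beta:=\frac{Z_\beta}{[Z_\beta]_0}=\mathbb E_\xi\prod_b(1+\tau_b\xi_b\tanh\beta J)=\sum_{S\ \rm loop}(\tanh\beta J)^{|S|}\tau_S. \tag{4}
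$$

A gauge-invariant function $g$ satisfies $[g]_{\beta_p}=[L_{\beta_p}g]_0$. Hence the left-hand side of (1) is $[L_{\beta_p}/L_\beta]_0$. Suppose that there is a nonempty loop, so that $L_\beta$ is not constant.

Let $\mathcal R_S$ average over the signs in $S$. For $0\le\beta_1<\beta_2$, equation (4) gives $L_{\beta_1}=\mathbb E_S\mathcal R_SL_{\beta_2}$, where $S$ contains each bond independently with probability $1-\tanh\beta_1J/\tanh\beta_2J$.

If $\beta_p<\beta$, the average is therefore $\mathbb E\,L_\beta(\tau')/L_\beta(\tau)$, where $\tau'$ is obtained by redrawing the signs in $S$. The pair $(\tau,\tau')$ is exchangeable and has full support. Since $x+1/x>2$ for positive $x\ne1$, the average exceeds 1.

If $\beta_p>\beta$, Jensen's inequality gives

$$
[L_{\beta_p}/L_\beta]_0<\mathbb E_S[L_{\beta_p}/\mathcal R_SL_{\beta_p}]_0=1.
$$

It is strict because the empty set and the set of all bonds give different functions $\mathcal R_SL_{\beta_p}$. We have obtained

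$$
\operatorname{sgn}\Big([X]_0\,[1/X]_{\beta_p}-1\Big)=\operatorname{sgn}(\beta-\beta_p)\qquad(\beta_p\ge0). \tag{5}
$$

Thus (1) characterizes the Nishimori line on every lattice with a nonempty loop.

### 3.2 Expansion in spin trajectories

In sections 3.2–3.5 we fix $k\ge3$, $0<\epsilon<1$, $\beta_p$ and $\Gamma$, take $N$ large, and assume

$$
T+M=O(N^{k-2-\epsilon}). \tag{6}
$$

We also fix an arbitrary accuracy exponent $a\ge1$. Constants $C$ may depend on these parameters and on the polynomial bound on the number of terms in (3). We purify the initial state.

Divide the evolution into slices of length at most $\delta t=N^{-a-3k}$. In each slice apply the gates

$$
\exp\Big(iJ\tau_b\sigma_b\int f\,dt\Big),\qquad\exp\Big(-iP_\alpha\otimes\int A_\alpha\,dt\Big)
$$

one after another. The total error is $O(T\,\delta t\,(JN_B+\Gamma N)^2)=O(N^{-a})$, uniformly in $\tau$. In the Fourier basis $|l\rangle$ of its counter, an energy measurement is a product of gates $\exp(-i\pi l\tau_b\sigma_b/(N_B+1))$ and a phase independent of $\tau$. We therefore obtain a circuit of at most $N^C$ gates. Each is either independent of $\tau$ or of the form $e^{i\tau_bK}$ for a single bond $b$.

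Let $u(\tau)$ be the state after any number of gates. We expand it as follows.

- Insert projectors onto spin configurations at the start and after each intervention of the first kind.
- Insert projectors onto $l$ before each energy measurement.
- Write each driver gate as $\cos(\int A_\alpha)-iP_\alpha\otimes\sin(\int A_\alpha)$.

In every term the spin configuration is definite at all times. The term therefore has the form $v\,e^{i\varphi\cdot\tau}$, with $\varphi\in\mathbb R^{N_B}$ and a vector $v$ of norm at most 1 that is independent of $\tau$.

Choose $w_0\ge N(T+M+1)$ of order $N^{k-1-\epsilon}$. There are at most $2^{w_0}$ choices of projectors. For each choice, the terms with $j$ sine factors have total norm at most $(\Gamma w_0)^j/j!$. Discarding those with $j>j_0=\lceil(e^2\Gamma+2)w_0\rceil$ costs at most $2^{w_0}e^{-j_0}\le e^{-N}$. At most $2^{w_0}N^{Cj_0}$ terms remain.

Collect the vectors $\varphi$ from all intermediate times into one set $\Phi$, which contains 0. Then, for some $w$ of order $N^{k-1-\epsilon}\log N$, every intermediate state satisfies

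$$
\max_\tau\Big\|u(\tau)-\sum_{\nu\le e^w}v_\nu e^{i\varphi_\nu\cdot\tau}\Big\|\le e^{-N},\qquad\|v_\nu\|\le1,\quad\varphi_\nu\in\Phi,\quad|\Phi|\le e^w. \tag{7}
$$

### 3.3 Compensation of the phases

The phases $\varphi$ can be large, so $u$ may have high degree as a polynomial in $\tau$. We now simulate the circuit by one whose states have low degree. The idea is to use some bonds to estimate $\varphi$ and to cancel it on the others.

Give each bond a label in the uniform superposition of three values $0,x,y$. Give it also a probe qubit in the state $s_b^x=1$, where $s_b^{x,y,z}$ are its Pauli matrices. Run the circuit with the couplings

$$
\tilde\tau_b=\tau_b\ \text{ for label }0,\qquad\tilde\tau_b=s_b^z\ \text{ otherwise}.
$$

Once the new registers are traced out, each coupling has been replaced by a fair sign with probability $2/3$. Inputs with means $\mu\xi_b$, where

$$
\mu=3\tanh\beta_pJ,\qquad\mu^2\le CN^{1-k},
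$$

thus produce $\rho_\xi$. Symmetric inputs produce $\rho_0$.

Define commuting operators $y_b=0,\ 3s_b^x,\ -3is_b^y$ for the labels $0,x,y$, respectively. In a single term $e^{i\varphi\cdot\tilde\tau}$ of (7), their values are independent, with $|y_b|\le3$ and mean $e^{2i\varphi_b}$. For each bond $b$, let $\theta^{(b)}$ be the element $\theta\in\Phi$ that maximizes

$$
\sum_{b'\ne b}\operatorname{Re}\big(y_{b'}e^{-2i\theta_{b'}}\big),
$$

with ties broken in a fixed order. It is a function of the labels and probes of the other bonds only.

For a candidate $\theta$, put $s=\sum_{b'\ne b}\sin^2(\varphi_{b'}-\theta_{b'})$. Its score minus that of $\varphi$ has mean $-2s$, and each summand is bounded in modulus by $6|\sin(\varphi_{b'}-\theta_{b'})|$. By Hoeffding's inequality, this difference is nonnegative with probability at most $e^{-s/18}$. A union bound over $b$ and $\theta$ gives

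$$
\sum_{b'}\sin^2\big(\varphi_{b'}-\theta^{(b)}_{b'}\big)\le108w+1\quad\text{for all }b, \tag{8}
$$

except with probability $N_Be^{w}e^{-6w}\le e^{-4w}$.

The new circuit keeps the simulated state multiplied by the unitary

$$
V_\theta=\prod_{b:\ \text{label }0}e^{-i\theta_b\tau_b}.
$$

Initially $\theta=0$. Before a gate on bond $b$, we change $\theta$ to $\theta^{(b)}$, one coordinate at a time. The gate $e^{i\tilde\tau_bK}$ commutes with $V_{\theta^{(b)}}$, and so do the original gates that are independent of $\tau$. For fixed $\tau$, the operator $V_\theta$ acts only on the new registers, so the output is unchanged. The new circuit has at most $N^C$ gates, each of the form $O_0+\tau_bO_1$ with $\|O_1\|\le1$.

At any moment, the coordinates of $\theta$ come from at most two of the estimates. During the first change, some coordinates are still 0, but then $\varphi=0$ as well. On the event (8) we thus always have $\sum_b\sin^2(\varphi_b-\theta_b)\le218w$.

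For given labels and values $y_b$, a term now depends on $\tau$ through $\prod_{\text{label }0}e^{i(\varphi_b-\theta_b)\tau_b}$. Expand it in the orthonormal monomials $\tau_S$. Its squared norm in degrees above $D=\lceil330w\rceil$ is at most

$$
2^{-D}\prod_b\big(1+\sin^2(\varphi_b-\theta_b)\big)\le2^{-D}e^{218w}\le e^{-4w}.
$$

Including the exceptional event, the part of each term of degree above $D$ has norm at most $\sqrt2e^{-2w}$. Summing over (7), we find that every intermediate state $\psi$ of the new circuit satisfies

$$
\|\psi^{>D}\|\le3e^{-N}. \tag{9}
$$

Here and below, norms of functions are $L^2$ norms over symmetric $\tau$, and over uniform $\xi$ when it appears. Our small parameter is

$$
\eta=DN^{1-k},\qquad N^{-1}\le\eta=O(N^{-\epsilon}\log N).
$$

### 3.4 Contribution of short loops

We use two published inequalities. The first is hypercontractivity [17]. A polynomial $g$ of degree $d$ in independent fair signs, with values in a Hilbert space, satisfies

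$$
\|g\|_q\le(q-1)^{d/2}\|g\|_2\qquad(q\ge2). \tag{10}
$$

The second is Latała's inequality [15], in its form after decoupling. If a symmetric array $c$ vanishes whenever two indices coincide, then

$$
\Big\|\sum c_{b_1\dots b_j}\tau_{b_1}\cdots\tau_{b_j}\Big\|_q\le C_j\sum_\pi q^{|\pi|/2}\|c\|_\pi\qquad(q\ge2). \tag{11}
$$

The sum runs over partitions $\pi$ of $\{1,\dots,j\}$. The norm $\|c\|_\pi$ is the largest contraction of $c$ with a product of arrays of Euclidean norm 1, one for each block. The original statement concerns Gaussian variables, and the version for signs follows by Jensen's inequality.

Consider the term of order $j$ in the loop expansion (4), at bias $\mu$:

$$
\ell_j=\mu^j\sum_{|S|=j}(\mathbb E_\xi\xi_S)\,\tau_S .
$$

Let $n_j$ be the largest number of ordered $j$-tuples of distinct bonds that have the same product $\xi_{b_1}\cdots\xi_{b_j}$, regarded as a monomial in $\xi$. A site that occurs in the tuple but not in the monomial occurs at least twice. For $j=2$ the monomial has at least two sites. Hence

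$$
n_1=1,\qquad n_2\le CN^{k-1},\qquad n_j\le C_jN^{\lfloor kj/2\rfloor}.
$$

Put $m_j=(D+1)\mu^{2j}n_j$. Then $m_1,m_2\le C\eta$. Also $m_3\le C\eta$, because $\lfloor3k/2\rfloor\le2k-2$. For $j\ge4$,

$$
m_j\le C_j\eta N^{k-1-j(k-2)/2}\le C_j\eta N^{-(j-4)/2}.
$$

These steps use $k\ge3$. Since $N^{-1}\le\eta\le1$, we have $m_j\le C_j\eta^{j/4}$ for all $j\ge1$.

Apply (11) to the array $\mathbb E_\xi\,\xi_{b_1}\cdots\xi_{b_j}$ restricted to distinct bonds. The restriction between indices in different blocks can be removed by writing $\mathbf 1_{b\ne b'}=1-\mathbb E\,\varepsilon_b\varepsilon_{b'}$, with auxiliary fair signs that are absorbed into the test arrays. This costs a factor $C_j$.

What remains is the average over $\xi$ of a product of polynomials, one for each block. By the Cauchy–Schwarz inequality, the polynomial for a block of size $i$ has $L^2$ norm at most $\sqrt{n_i}$. Hölder's inequality and (10) bound the average by $C_j$ times the product of these norms. Therefore

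$$
\|\ell_j\|_{D+1}\le C_j\max_{j_1+\dots+j_r=j}\prod_{i=1}^r\sqrt{m_{j_i}}\le C_j\eta^{j/8}. \tag{12}
$$

Next let $\partial_b$ differentiate multilinear polynomials with respect to $\tau_b$, and put

$$
\partial_S=\prod_{b\in S}\partial_b,\qquad\Delta_d=\mu^d\sum_{|S|=d}\xi_S\,\partial_S .
$$

Let $g(\tau)$ be a vector-valued polynomial of degree at most $D$. Expand $\|\Delta_dg\|^2$ as a sum over pairs $S,S'$, and group them by $I=S\cap S'$. Multiplication by $\tau_b$ is the operator $\partial_b+\partial_b^\dagger$. The sum over the disjoint remainders $S\setminus I$ and $S'\setminus I$ is thus the degree-preserving part of multiplication by $\ell_{2(d-|I|)}$. Remainders meeting $I$ contribute nothing, because $\partial_b\partial_Ig=0$ for $b\in I$. Writing $g_{I,n}$ for the part of $\partial_Ig$ of degree $n$, we get

$$
\|\Delta_dg\|^2=\sum_{|I|\le d}\mu^{2|I|}\sum_n\Big[\ell_{2(d-|I|)}(\tau)\,|g_{I,n}(\tau)|^2\Big]_0 .
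$$

By Hölder's inequality and (10) with $q=2+2/D$, each bracket is at most $e^2\|\ell_{2(d-|I|)}\|_{D+1}\|g_{I,n}\|^2$. Moreover $\sum_{|I|=i}\|\partial_Ig\|^2\le D^i\|g\|^2$ and $\mu^2D\le C\eta$. With (12), this gives

$$
\|\Delta_dg\|\le C_d\,\eta^{d/8}\|g\|. \tag{13}
$$

The operators $\partial_b$ and $\partial_b\tau_b$ are contractions that do not raise the degree. Also, $\Delta_d$ has norm at most $N_B^d$ on all functions. By (9), every intermediate state therefore obeys

$$
\|\Delta_d\psi\|,\quad\|\Delta_d\partial_b\psi\|,\quad\|\Delta_d\partial_b\tau_b\psi\|\ \le\ C_d\,\eta^{d/8}. \tag{14}
$$

### 3.5 Work distribution: symmetric and biased couplings

Put $\kappa=\sqrt{1-\mu^2}$, let $\hat n$ count the degree, and define

$$
\mathcal U\,\tau_S=\prod_{b\in S}(\kappa\tau_b+\mu\xi_b),\qquad\text{that is,}\qquad\mathcal U=\kappa^{\hat n}\sum_{d\ge0}\Delta_d .
$$

This map sends the orthonormal basis $\prod_{b\in S}(\tau_b-\mu\xi_b)/\kappa$ of the biased ensemble to the basis $\tau_S$ of the symmetric one. It is therefore unitary between the two $L^2$ spaces. For the final state $\psi$, it follows that $\mathcal U\psi$ purifies $\rho_\xi$ and $\psi$ purifies $\rho_0$, up to the error $O(N^{-a})$ of section 3.2.

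The bound (14) controls only fixed orders $d$. We control the rest of the series by following the dynamics. Let $\mathcal U_m=\kappa^{\hat n}\sum_{d\le m}\Delta_d$, and let $\hat\tau_b=\mathcal U\tau_b\,\mathcal U^{-1}$, a unitary involution acting on bond $b$ alone. The operator

$$
\mathcal U_m'=\mathcal U_m+\mu\xi_b\,\kappa^{\hat n}\Delta_m\partial_b
$$

is the product of the exact map on bond $b$ and the truncated map on the other bonds. Hence $\hat\tau_b\,\mathcal U'_m=\mathcal U'_m\tau_b$, and (14) implies

$$
\|(\hat\tau_b\,\mathcal U_m-\mathcal U_m\tau_b)\psi\|\le C_m\eta^{m/8}
$$

for every intermediate state. For a gate $\psi'=(O_0+\tau_bO_1)\psi$ we have

$$
(\mathcal U-\mathcal U_m)\psi'=(O_0+\hat\tau_bO_1)(\mathcal U-\mathcal U_m)\psi+O_1(\hat\tau_b\,\mathcal U_m-\mathcal U_m\tau_b)\psi .
$$

The operator $O_0+\hat\tau_bO_1$ is unitary, so the errors add. They vanish initially, because the initial state is independent of $\tau$. The number $N^C$ of gates does not depend on $m$, and so a sufficiently large fixed $m$ gives

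$$
\|\mathcal U\psi-\mathcal U_m\psi\|\le C_mN^C\eta^{m/8}\le N^{-a} \tag{15}
$$

for the final state. Finally, (9) and (14) give

$$
\|\mathcal U_m\psi-\psi\|\le D\mu^2+3e^{-N}+C\eta^{1/8}\le C\eta^{1/8}.
$$

The trace norm of the difference of two states is at most twice the distance between their purifications. This proves our main result.

> **For $k\ge3$, any fixed $\beta_p$ and $0<\epsilon<1$, every protocol of section 2 with $T+M=O(N^{k-2-\epsilon})$ satisfies**
> $$\mathbb E_\xi\|\rho_\xi-\rho_0\|_1\le CN^{-\epsilon/9}. \tag{16}$$
> **If the protocol is gauge symmetric, the same bound holds for $\|[\rho(\tau)]_{\beta_p}-[\rho(\tau)]_0\|_1$.**

In particular, take $R$ runs of (2) on one sample, each of duration $T_0$, with $R(T_0+1)\le N^{k-2-\epsilon}$. Their joint work distribution obeys

$$
\sum_{W_1,\dots,W_R}\Big|\big[P(W_1,\dots,W_R)\big]_{\beta_p}-\big[P(W_1,\dots,W_R)\big]_0\Big|\le CN^{-\epsilon/9}. \tag{17}
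$$

The choice $\beta_p=\beta$ compares the same two targets as (1), now with no reweighting or inversion.

The agreement is not a consequence of equal free energies. On the Nishimori line, the all-up state gives $N^{-1}\log Z_\beta\ge\beta^2-o(1)$ with high probability. For symmetric couplings, Markov's inequality gives $N^{-1}\log Z_\beta\le\log2+\beta^2/2+o(1)$. If $\beta>\sqrt{2\log2}$, the typical Jarzynski averages therefore differ exponentially. By (17), no estimator based on these runs can determine $N^{-1}\log X$ to vanishing error in both ensembles.

Equation (15) also limits the search for the ground state. Each component of $\mathcal U_m\psi$ is a polynomial in $\xi$ of degree at most $km$. Fix $\delta>0$. By the Cauchy–Schwarz inequality, (10) and Hoeffding's inequality, the part with $|\sum_i\xi_i\sigma_i^z|>N^{1/2+\delta}$ has squared norm at most $C\,3^{km}e^{-N^{2\delta}/4}$. Since $a$ is arbitrary, gauge symmetry gives, for one run of (2) with any schedule and $T_0\le N^{k-2-\epsilon}$,

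$$
\Big[P\Big(\Big|\sum_i\sigma_i^z\Big|>N^{1/2+\delta}\Big)\Big]_{\beta_p}=O(N^{-a})\quad\text{for every }a. \tag{18}
$$

For $\beta_p>\sqrt{2\log2}$, the ground state has extensive magnetization with high probability. Indeed, the all-up state has energy $-\beta_pN+o(N)$, while a union bound places all states of magnetization $o(N)$ above $-N\sqrt{2\log2}-o(N)$. Thus even a polynomial number of such runs misses the ground state with high probability.

### 3.6 Repetition of fast annealing

It remains to show that the exponent $k-2$ in (16) is optimal. We use a one-step digitized anneal, of the kind studied in [9].

Start from the ground state of the transverse field and evolve under $H_\tau$ for time $1/2$. Apply a transverse pulse of angle $\pi/2$ to a set $I$ of $n=\lfloor N/2\rfloor$ sites, and measure all spins. This is gauge symmetric and has cost $T+M=O(1)$. It amounts to measuring $\sigma^y$ on $I$ and $\sigma^z$ elsewhere, in the state before the pulse.

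From the outcome form

$$
Q=\frac F{\sqrt n}\sum_{i\in I}\sigma_i^y,\qquad F=\binom{N-n}{k-1}^{-1/2}\sum_{\substack{\Lambda\cap I=\emptyset\\|\Lambda|=k-1}}\ \prod_{j\in\Lambda}\sigma^z_j .
$$

Let $\mathbb E_\sigma$ be the uniform average over spin configurations, and put

$$
h_i=J\sum_{b\ni i}\tau_b\sigma_{b\setminus i},\qquad E_i=\sum_{b\ni i}\sigma_{b\setminus i},\qquad z=\binom{N-1}{k-1}=\frac k{J^2}.
$$

By (10), all fixed moments of $F$ and $JE_i$ are bounded. Direct evaluation gives $q_i:=\langle\sigma_i^yF\rangle=-\mathbb E_\sigma F\sin h_i$.

For small $x$, write $[e^{ix\tau_b}]_{\beta_p}=r_xe^{i\vartheta_x}$, where $\tan\vartheta_x=\tanh(\beta_pJ)\tan x$. Then

$$
[e^{ih_i}]_{\beta_p}=r_J^z\,e^{i\vartheta_JE_i},\qquad r_J^z\to e^{-k/2},\qquad\vartheta_J=\beta_pJ^2(1+o(1)).
$$

We have $\mathbb E_\sigma FE_i=\binom{N-n}{k-1}^{1/2}$, which is of order $1/J$. Expanding the sine, with error $O(J^3)$, we obtain for fixed $\beta_p>0$ and some $c>0$

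$$
-[\langle Q\rangle]_{\beta_p}\ge c\,N^{1-k/2},\qquad[\langle Q\rangle]_0=0. \tag{19}
$$

The following two fluctuation bounds hold in both ensembles.

For the fluctuations between samples, we have $[q_i^2]\le[|\mathbb E_\sigma Fe^{ih_i}|^2]$. The right-hand side is the quadratic form of the kernel

$$
\mathcal K(\sigma,\sigma')=\prod_{b\ni i}\Big(\frac{1+r_{2J}}2+\frac{1-r_{2J}}2\,\sigma_{b\setminus i}\sigma'_{b\setminus i}\Big)
$$

evaluated on $\tilde F=Fe^{i\vartheta_{2J}E_i/2}$. The eigenfunctions of $\mathcal K$ are the spin monomials. Its eigenvalues are nonnegative, sum to 1, and are invariant under permutations of the sites other than $i$. The eigenvalue belonging to $F$ is therefore at most $1/z$, and

$$
[q_i^2]^{1/2}\le z^{-1/2}+\|\tilde F-F\|_2\le CJ .
$$

Each $q_i$ depends only on bonds containing $i$. In the orthonormal product basis of the ensemble, a nonconstant basis function thus occurs in at most $k$ of the $q_i$. Hence $\operatorname{Var}_\tau\langle Q\rangle\le(k/n)\sum_i[q_i^2]\le CJ^2$.

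For the fluctuations between runs, take $i\ne j$ in $I$. Let $E_{ij}$ be the sum of all products of $k-1$ spins avoiding $i$ and $j$. Averaging over the bonds that contain exactly one of $i,j$, and then over $\sigma_i,\sigma_j$, gives

$$
\big|[\langle\sigma_i^y\sigma_j^yF^2\rangle]\big|\le\mathbb E_\sigma F^2\sin^2(\vartheta_JE_{ij})\le CJ^2 .
$$

Consequently $[\langle Q^2\rangle]\le1+CnJ^2\le C$.

The mean of $Q$ over $R$ runs on one sample therefore has variance at most $C/R+CN^{1-k}$. By (19) and Chebyshev's inequality, it identifies the ensemble with probability tending to one as soon as $R/N^{k-2}\to\infty$. For the state $\rho$ of the record of these runs, this means

$$
\big\|[\rho(\tau)]_{\beta_p}-[\rho(\tau)]_0\big\|_1\to2. \tag{20}
$$

Equations (16) and (20) together fix the threshold at $T+M=N^{k-2+o(1)}$.

## 4. Summary

We have strengthened the relation of [2] between annealing toward two spin glasses in two ways. On any lattice with a nonempty loop, equation (5) extends it to the whole phase diagram. For infinite-range interactions of $k\ge3$ spins, equation (17) replaces a relation between two averages by asymptotic equality of the full work distributions.

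The underlying bound (16) covers coherent control, feedback and arbitrary quantum algorithms that query the energy. Its exponent is attained by plain repetition of a fast anneal. Long coherent evolution therefore gives gauge-symmetric protocols no polynomial advantage in detecting the ferromagnetic bias.

Two limitations should be noted. The result on distributions does not cover pair interactions. The calculation of section 3.6 also holds for $k=2$, where any diverging number of runs separates the ensembles. Moreover, the optimal protocol records spin configurations. For the work alone the agreement may last beyond $N^{k-2}$, and we have not determined that threshold.
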